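\documentclass{amsart}
\usepackage{amssymb, hyperref, fullpage}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\bl}{\bar{\mathbf n}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bw}{\mathbf w}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

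\begin{document}

\title{Multiplicativity of the Fourier coefficients of GL(2) newforms at an arbitrary cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Stark's question on multiplicative relations at cusps, for newforms of every weight, level $N$ and character, dihedral forms included. For a matrix in $SL(2,\Z)$ with bottom row $(c,d)$, the coefficients were known to be multiplicative if $N\mid 2cd$, and only if $N\mid 576cd$. We find the exact condition. We then allow arbitrary scaling matrices, and determine all cusps $a/c$, with $c\mid N$, at which a given newform has a multiplicative expansion. At such a cusp $\gcd(c,N/c)$ divides $720$ if the form is not dihedral, and $138240$ in general. Both numbers are best possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a question of Harold Stark, recorded in \cite{GHL}.
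\vskip 8pt
\centerline{\it Which newforms have multiplicative Fourier coefficients at which cusps?}
\vskip 8pt

Hecke's theory covers the cusp $\infty$. Asai \cite{As} moved it to other cusps by Atkin--Lehner operators, which reach every cusp when the level $N$ is squarefree. Kojima \cite{Ko} treated $N=4q$ with $q$ prime. Goldfeld, Hundley and Lee \cite{GHL} wrote each coefficient of a newform $f$ at any cusp as a product of coefficients at several cusps, and deduced a sufficient condition for multiplicativity at a single cusp. In the form given in \cite{Hu}, it says that the coefficients of $f|\gamma$, for $\gamma=\sm abcd\in SL(2,\Z)$, are multiplicative when $N\mid 2cd$. Hundley \cite{Hu} proved a partial converse: multiplicativity forces $N\mid576cd$, and it forces $N\mid 48cd$ if the Hecke eigenvalues are nonzero at more than half of the primes. To our knowledge these are the best results to date. Explicit formulae for coefficients at cusps have since been developed for other purposes in \cite{NPS,Sa,CS,AC}.

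Theorem \ref{t:SL2} closes the gap between $2$ and $576$. The coefficients of $f|\gamma$ are multiplicative if and only if $N\mid M_fcd$, where $M_f$ is an explicit divisor of $64$ or $144$.

This does not yet decide which \emph{cusps} have a multiplicative expansion. A scaling matrix is determined only up to a real translation, and the papers \cite{GHL,Hu} consider just those which come from $SL(2,\Z)$. Our main result, Theorem \ref{t:main}, gives a necessary and sufficient condition, for any newform and any cusp, that some scaling matrix yield multiplicative coefficients. Many new cusps appear. For instance, a newform with trivial character is multiplicative at every cusp if $N=2^i3^jN'$, where $i\le7$ or $i=9$, $j\le 3$, and $N'$ is squarefree and prime to $6$ (Corollary \ref{c:all}). In the other direction, Corollary \ref{c:720} gives the sharp constants $720$ and $138240$ of the abstract.

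The proof has two parts. Proposition \ref{p:local} reduces the problem to a local one: a certain piece of the local new vector must be an eigenvector for a compact part of a second split torus. For dihedral forms this requires showing that a failure at one prime cannot be repaired at another. Sections \ref{s:stab}--\ref{s:mid} then find all such tori, by studying the matrices which have this vector as an eigenvector.

Two ideas are taken from \cite{Hu}: to consider the group of matrices preserving the line through $f$, and to work with the residue classes on which the Hecke eigenvalues do not vanish. Formula \eqref{e:F} is a form of Saha's basic identity \cite{Sa}. The exceptional case at the prime $5$ should be compared with the automorphisms of order $3$ found by Bars and Dalal \cite{BD} on quotients of $X_0(N)$ by the Atkin--Lehner involution at $25$.

\section{Newforms, scaling matrices and self-twists}

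Let $f$ be a Maass--Hecke newform of any weight, level $N$ and character $\chi$, as in \cite[\S2]{GHL}. Holomorphic newforms are included, after multiplication by a power of $y$. Let $\otimes_v\pi_v$ be the representation generated by the adelic lift of $f$. Put
$$\ba(u)=\sm u001,\qquad \bn(x)=\sm1x01,\qquad \bl(z)=\sm10z1,\qquad \bw=\sm01{-1}0.$$
For $\gamma\in SL(2,\Z)$ there is an expansion
$$(f|\gamma)(x+iy)=\sum_{\alpha\in\Q^\times}B(\gamma,\alpha)\,\mathcal W_{\sgn\alpha}(4\pi|\alpha|y)\,e^{2\pi i\alpha x},$$
where $\mathcal W_\pm$ are the classical Whittaker functions attached to the weight and type of $f$. We write $\lambda(m)=B(I,m)$ and normalize so that $\lambda(1)=1$.

A scaling matrix for a cusp $\fa$ is an element $\sigma\in SL(2,\R)$ with $\sigma\infty=\fa$ and $\sigma^{-1}\Gamma_\fa\sigma=\Gamma_\infty$, the stabilizers being taken in $\Gamma_0(N)$. If $m_\fa$ is the width of $\fa$, these are the matrices $g\diag(m_\fa^{1/2},m_\fa^{-1/2})$, where
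$$g=\gamma\,\bn(\vartheta),\qquad \gamma\in SL(2,\Z),\quad\gamma\infty=\fa,\quad\vartheta\in\R.$$
The corresponding coefficients are $B(g,\alpha)=e^{2\pi i\alpha\vartheta}B(\gamma,\alpha)$. The first half of the next definition is from \cite[\S6]{GHL}.

\begin{definition}
A function $h$ on $\Q^\times$ is multiplicative if $h(\epsilon\prod_p p^{t_p})=h_\infty(\epsilon)\prod_ph_p(t_p)$ for some functions $h_\infty$ on $\{\pm1\}$ and $h_p$ on $\Z$, with $h_p(0)=1$ for almost all $p$. We say that $f$ is multiplicative at $\fa$ if $B(g,\cdot)$ is multiplicative for some $g$ as above.
\end{definition}

A \emph{self-twist} of a representation is a character whose twist leaves it unchanged up to isomorphism. The self-twists of $\otimes_v\pi_v$ form a group $\mathcal G$ of at most four quadratic Dirichlet characters \cite{LL}, unramified outside $N$. We call $f$ dihedral if $\mathcal G\ne1$.

For a prime $p$, write $v$ for the valuation of $\Q_p$, and put $U=U_0=\Z_p^\times$ and $U_i=1+p^i\Z_p$. Let $U^2$ be the group of squares in $U$. Define
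\begin{itemize}
\item $V=V_p\subset U$, the common kernel of the members of $\mathcal G$ whose conductor is a power of $p$;
\item $k=k_p$, the largest integer with $V\subset U_k$.
\end{itemize}
The following table lists the possibilities and defines an integer $s_0$. Here $\chi_d$ is the quadratic character of discriminant $d$.
$$\begin{array}{|c|c|c|c|c|}\hline
p&\text{nontrivial self-twists of $p$-power conductor}&V&k&s_0\\ \hline
2&\text{none}&U&1&4\\
2&\chi_8&V_+:=\pm U_3&1&5\\
2&\chi_{-8}&V_-:=U_3\cup3U_3&1&5\\
2&\chi_{-4}&U_2&2&7\\
2&\chi_{-4},\ \chi_8,\ \chi_{-8}&U_3&3&10\\
3&\text{none}&U=\pm U_1&0&1\\
3&\chi_{-3}&U_1&1&3\\
5&\chi_5&\pm U_1&0&1\\
\ge5&\text{all other cases}&U\text{ or }U^2&0&0\\ \hline
\end{array}$$

\section{The answer to Stark's question}

\begin{theorem}\label{t:SL2}
Put
$$M_f=\prod_{p\mid N,\ \lambda(p)\ne0}p^{k_p}\prod_{p\mid N,\ \lambda(p)=0}p^{2k_p}.$$
For $\gamma=\sm abcd\in SL(2,\Z)$, the function $B(\gamma,\cdot)$ is multiplicative if and only if $N\mid M_f\,cd$.
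\end{theorem}

\begin{remark}
If $f$ is not dihedral, then $M_f\mid4$. In general $M_f$ divides $64$ or $144$, because $|\mathcal G|\le4$. These two values are attained by the weight one newforms $q\prod(1-q^{8m})(1-q^{16m})$ and $q\prod(1-q^{12m})^2$, of levels $128$ and $144$. Hundley's constant $576$ is their least common multiple.
\end{remark}

Every cusp is equivalent to one of the form $a/c$ with $c\mid N$ and $\gcd(a,N)=1$. Let $\psi(x)=e^{-2\pi i\{x\}}$ be the standard character of $\Q_p$.

\begin{theorem}\label{t:main}
Let $\fa=a/c$ be such a cusp and put $D=\gcd(c,N/c)$. For a prime $p$, let $n$, $s$ and $e$ be the exponents of $p$ in $N$, in $D$ and in the conductor of $\chi$. Then $f$ is multiplicative at $\fa$ if and only if, for every $p\mid D$, either $s\le k$, or else $\lambda(p)=0$ and one of the following holds.
\begin{enumerate}
\item[(i)] $s\le 2k$.
\item[(ii)] $n>2s$, $\ 2k<s\le s_0$, and $e<n-s+k$.
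\item[(iii)] $p=3$, $V=U$, $(n,s)=(5,2)$, and $\pi_3\otimes\chi_{-3}\cong\pi_3$.
\item[(iv)] $n=2s$, and we are in one of these cases:
\begin{enumerate}
\item[(a)] $p$ is odd, $V=\pm U_1$, $s=1$ and $e=0$.
\item[(b)] $p^s=5$, $V=U$, and $\pi_5$ is a depth zero supercuspidal representation attached to a character of $\F_{25}^\times$ of order $6$.
\item[(c)] $p^s=9$, $V=U$, $e=0$, and $\pi_3$ is supercuspidal.
\item[(d)] $p^s=16$, $V=U$, $e\le2$, and the twists of $\pi_2$ by the characters of conductor $16$ have conductor $2^7$.
\item[(e)] $p=2$; either $s=2k+1$, or $s=4$ and $V=V_\pm$; and condition {\rm(R)} holds.
\end{enumerate}
\end{enumerate}
In case {\rm(e)} the function $u\mapsto\psi(cu/2^na)$ on $V$ is a linear combination of exactly two characters. Extend them to characters $\nu_1,\nu_2$ of $\Q_2^\times$ with $\nu_i(2)=1$. The condition is:
\begin{enumerate}
\item[(R)] Either $\pi_2\otimes\nu_1$ and $\pi_2\otimes\nu_2$ have different conductors, or both have trivial $L$-factor and $\varepsilon(\frac12,\pi_2\otimes\nu_1,\psi)=\pm\,\varepsilon(\frac12,\pi_2\otimes\nu_2,\psi)$.
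\end{enumerate}
\end{theorem}

We record two consequences before turning to the proofs.

\begin{corollary}\label{c:all}
Let $N=2^i3^jN'$, where $i\le7$ or $i=9$, $j\le3$, and $N'$ is squarefree and prime to $6$. Then every newform of level $N$ and trivial character is multiplicative at every cusp.
\end{corollary}

\begin{proof}
If $p\mid D$, then $p\le3$ and $\lambda(p)=0$. All cases with $s>k$ fall under (i), (ii) or (iv)(a), except $p=2$, $(n,s)=(6,3)$, $k=1$. There the $\nu_i$ are quadratic. So the $\pi_2\otimes\nu_i$ have trivial central character, and their root numbers are $\pm1$. If one of them has a nontrivial $L$-factor, its conductor divides $2$, while that of the other is at least $2^4$. Thus (R) holds.
\end{proof}

\begin{corollary}\label{c:720}
If $f$ is multiplicative at $\fa$, then $D$ divides $138240=2^{10}\cdot3^3\cdot5$. If moreover $f$ is not dihedral, then $D$ divides $720$. Neither number can be replaced by a proper divisor.
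\end{corollary}

\begin{proof}
The divisibilities are read off from Theorem \ref{t:main}. By \cite{We}, any finite collection of local inertial types with unramified central characters belongs, in every sufficiently large even weight, to a newform unramified elsewhere. Prescribe conductor $2^9$ at $2$, the types in (iv)(c) and (iv)(b) at $3$ and $5$, and the Steinberg type at $7$. The last choice makes $f$ non-dihedral, and $f$ is multiplicative at $1/720$.

The twist of $q\prod(1-q^{8m})(1-q^{16m})$ by a character of conductor $2^{11}$ has level $2^{22}$ and $k_2=3$. It satisfies (ii) with $D=2^{10}$. The twist of $q\prod(1-q^{3m})^8$ by a character of conductor $3^4$ has level $3^8$ and $k_3=1$. It satisfies (ii) with $D=3^3$.
\end{proof}

\section{Local Whittaker functions}

Fix $p$, and let $\pi=\pi_p$ have central character $\omega$. We write $\fc(\cdot)$ for conductor exponents, so that $\fc(\pi)=n$ and $\fc(\omega)=e$. The symbol $\propto$ means equality up to a nonzero constant. We realize $\pi$ in its Kirillov model, where
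$$\ba(u)\phi(y)=\phi(uy),\qquad \bn(x)\phi(y)=\psi(xy)\phi(y).$$
The following facts are standard. For the first three see \cite{JL,Ca,LL} and the summary in \cite[\S2]{CS}.

\begin{enumerate}
\item[(L1)] The new vector $W=W_p$ equals $\lambda(p^{v(y)})$ on $\Z_p$ and vanishes elsewhere. If $n\ge1$, a matrix $\sm abcd\in GL(2,\Z_p)$ with $v(c)\ge n$ multiplies $W$ by $\omega(d)$, and $\lambda(p^t)=\lambda(p)^t$. If $n\ge2$, then $\lambda(p)\ne0$ exactly when $e=n$. We have $\bw W(y)\propto\omega(y)\overline W(p^ny)$, and $\overline W$ is the new vector of the contragredient $\tilde\pi=\pi\otimes\omega^{-1}$.
\item[(L2)] Multiplication by a character $\nu$ is an $SL(2,\Q_p)$-isomorphism between the Kirillov models of $\pi$ and $\pi\otimes\nu$. In particular $SL(2,\Q_p)$ commutes with multiplication by a self-twist.
\item[(L3)] If $e>n/2$, then $\pi$ is a principal series $\chi_1\boxplus\chi_2$ with $\fc(\chi_1)=e$ and $\fc(\chi_2)=n-e$. If $\eta$ is a ramified self-twist, then $\pi$ is attached to a character $\theta$ of the corresponding quadratic field, with $n=\fc(\theta)+\fc(\eta)$ and $\omega=\eta\cdot\theta|_{\Q_p^\times}$. Twisting by $\nu$ multiplies $\theta$ by $\nu\circ\mathrm{Norm}$. For odd $p$, a supercuspidal representation with $n$ odd has a ramified self-twist.
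\item[(L4)] The matrix coefficients of $\pi$ vanish at infinity on $SL(2,\Q_p)$ \cite{HM}. So an element of $SL(2,\Q_p)$ with an eigenvector lies in a compact subgroup. Its trace is integral, and the eigenvalue is a root of unity.
\end{enumerate}
If $e>n/2$ and $\eta$ is a ramified self-twist, then $\eta=\chi_1/\chi_2$ has conductor exponent $e$. Hence, when there is a ramified self-twist,
\begin{equation}\label{e:half}
e\le n/2\qquad\text{provided that $n\ge2$ ($p$ odd) or $n\ge6$ ($p=2$).}
\end{equation}

The vector that matters for us is
$$\xi=\xi_p=W\cdot 1_{p^\Z V}.$$
The self-twists of $p$-power conductor have local components at $p$ with common kernel $p^\Z V$. So $\xi$ lies in the Kirillov model, by (L2). A \emph{$V$-eigenvector} is a common eigenvector of the $\ba(u)$, $u\in V$.

For $g\in SL(2,\Q_p)$, put $P=\diag(1,0)$ and $E=gPg^{-1}$, and let $\delta$ be the lower right entry of $E$. Define
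\begin{equation}\label{e:kappa}
\bt(u)=g\ba(u)g^{-1}=1+(u-1)E,\qquad \kappa(u)=\bt(u)\ba(u)^{-1};\qquad\text{then}\quad \tr\kappa(u)=2+\frac{(u-1)^2}{u}\,\delta.
\end{equation}
Thus $g^{-1}\xi$ is a $V$-eigenvector if and only if $\xi$ is an eigenvector of all $\kappa(u)$, $u\in V$.

\begin{lemma}\label{l:cross}
Let $p$ be odd, let $\eta$ be a ramified self-twist of $\pi$, and put $W^\pm=\frac12(1\pm\eta)W$. Let $V'$ be $U$ or $U^2$, with $V'\ne U_1$. Suppose that $\delta(1-\delta)$ is a unit, and that $W^+$ (and also $W^-$, if $V'=U$) is an eigenvector of all $\kappa(u)$, $u\in V'$. Then either
\begin{enumerate}
\item $p=3$ and all these eigenvalues are cube roots of unity, or
\item $p=5$, $V'=U^2$, $n\le2$ and $\omega(-1)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugating by a diagonal matrix $h$, we may assume that all entries of $E$ are units, at the cost of replacing $W^\pm$ by $\phi^\pm=hW^\pm$. Let $K=SL(2,\Z_p)$, with principal congruence subgroups $K_i$, and let $\Sigma\subset K$ be the stabilizer of the line through $\phi=\phi^+$. It contains the tori $\{u^{-1}\ba(u^2)\}$ and $\{u^{-1}\bt(u^2)\}$. Their pairs of eigenlines are disjoint modulo $p$. By (L2), the $K$-span of $\phi$ is supported on one coset of $\ker\eta$. Consequently:
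\begin{itemize}
\item[$(*)$] For each $i\ge0$, the nontrivial characters of $\bn(p^i\Z_p)/\bn(p^{i+1}\Z_p)$ occurring in this span lie in a single square class.
\end{itemize}

We first show that $K_1$ fixes $\phi$. If not, take the largest $i\ge1$ such that $K_i$ does not fix it. Decompose $\phi$ under $K_i/K_{i+1}=\mathfrak{sl}_2(\F_p)$, and use the trace form to label the characters which occur by elements $Y\in\mathfrak{sl}_2(\F_p)$. Each $Y$ is nilpotent. Otherwise $\tr\left(Yr\sm0100r^{-1}\right)$ would be a nondegenerate quadratic form in the first column of $r\in K$. It would represent both square classes, contrary to $(*)$.

Let $\mathfrak l$ be the image of $\Sigma\cap K_i$ in $\mathfrak{sl}_2(\F_p)$. All the $Y$ define the same $\Sigma$-invariant linear form on $\mathfrak l$. Moreover $\mathfrak l$ contains the plane $\Pi$ spanned by $2P-1$ and $2E-1$, whose Gram determinant is $16\delta(1-\delta)\neq0$. If $p\ge7$, the diagonal torus acts on $\mathfrak{sl}_2$ by three distinct characters, so $\mathfrak l=\mathfrak{sl}_2$. Then $Y$ commutes with both tori and is zero. If $p\le5$, then $\kappa(-1)\in\Sigma$ acts on $\Pi$ as a product of two distinct reflections, with no nonzero fixed vector. So $Y$ lies on the anisotropic line $\Pi^\perp$, and being nilpotent it is zero. In both cases we contradict the choice of $i$.

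It follows that $K_1$ fixes $hW=\phi+\ba(u)\phi$, where $u$ is a nonsquare unit. So $W$ is fixed by $\bn(p^l\Z_p)$ and $\bl(p^{2-l}\Z_p)$ for some integer $l$, and (L1) gives $0\le l\le 2-n$. In particular $n\le2$. Let $\bar\Sigma$ be the image of $\Sigma$ in $SL(2,\F_p)$.

Suppose $p=3$. If $l\ge1$ or $n\le1$, then $W^\pm$ is fixed by $\bn(3^{l-1})$ or by $\bl(3^{1-l})$. If $l=0$ and $n=2$, then $\lambda(3)=0$ by \eqref{e:half}, and $W^\pm=1_{\pm U_1}$ is an eigenvector of $\bn(3^{-1})$. So $\bar\Sigma$ contains an element of order $3$. It also contains $\kappa(-1)$, which has trace $0$ and order $4$ modulo $3$. Hence $\bar\Sigma=SL(2,\F_3)$, whose characters have order dividing $3$. The same applies to $\phi^-$, and we obtain (1).

Suppose $p\ge5$. Since $\pi$ is ramified, $K$ does not fix $\phi$. By $(*)$, the nontrivial constituents of the $K$-span of $\phi$ have dimension $(p\pm1)/2$, and $\bar\Sigma$ has an eigenvector in one of them. If $p=5$ and $V'=U^2$, this constituent is not one of the faithful two-dimensional representations, as $\bar\Sigma$ is not abelian. So it has dimension $3$, and $\omega(-1)=1$. This is (2).

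In the remaining cases we use Dickson's list of subgroups \cite[II.8.27]{Hp}. It shows that $\bar\Sigma/\pm1$ is all of $PSL(2,\F_p)$ if $p\ge13$, contains $A_5$ if $p=11$, and contains $A_4$ if $p=7$. It also contains $A_4$ if $p=5$ and $V'=U$. Indeed $\ba(U)$ and $\bt(U)$ then permute the lines $\C\phi^\pm$ according to the square class of the determinant, and generate at least $S_4$ in $PGL(2,\F_5)=S_5$.

The case $p\ge13$ is now impossible. Otherwise $\bar\Sigma$ contains a quaternion group, so $-1$ acts trivially and the dimension is $3,3,5$ for $p=5,7,11$. In dimension $3$ involutions have trace $-1$, so the commutator subgroup of $A_4$ fixes no nonzero vector. For $p=11$ the permutation representation on the cosets of $A_5$ is $1+10$, so $A_5$ fixes no nonzero vector in dimension $5$. These cases are therefore impossible too.
\end{proof}

\section{A local criterion for multiplicativity}

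Let $g=\gamma\bn(\vartheta)$ with $\vartheta\in\Q$. The factorization of the global Whittaker function \cite[\S\S3, 6]{GHL} and the identity $e^{2\pi i\alpha\vartheta}=\prod_p\psi_p(-\alpha\vartheta)$ give
\begin{equation}\label{e:prod}
B(g,\alpha)=\lambda(\sgn\alpha)\prod_p\phi_p(\alpha),\qquad \phi_p=g^{-1}W_p.
\end{equation}

\begin{proposition}\label{p:local}
Let $g=\gamma\bn(\vartheta)$ with $\vartheta\in\R$. Then $B(g,\cdot)$ is multiplicative if and only if $\vartheta$ is rational and $g^{-1}\xi_p$ is a $V_p$-eigenvector for every $p$.
\end{proposition}

\begin{proof}
Let $\eta\in\mathcal G$. If $\eta$ is unramified at $p$, then $\eta_pW_p$ is again a new vector. So $W_p$, and by (L2) also $\phi_p$, is supported on $\ker\eta_p$. If $\eta$ is odd, then $\lambda(-1)=0$ for the same reason, the weight spaces of $\pi_\infty$ being one-dimensional.

\emph{Sufficiency.} Extend the eigencharacter of $g^{-1}\xi_p$ to a character $\mu_p$ of $\Q_p^\times$ with $\mu_p(p)=1$. Put $\phi_p^*(y)=\mu_p(y)\phi_p(p^{v(y)})$, so that $\phi_p^*=\phi_p$ on $p^\Z V_p$. Replacing each $\phi_p$ by $\phi_p^*$ in \eqref{e:prod} gives a multiplicative function. It agrees with $B(g,\alpha)$ if $\alpha\in p^\Z V_p$ for all $p$. Otherwise $\eta_p(\alpha)=-1$ for some $p$ and some $\eta\in\mathcal G$ of $p$-power conductor. Then $\eta_\ell(\alpha)=-1$ at a second place $\ell$, and both functions vanish at $\alpha$ by the preceding paragraph.

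\emph{A density statement.} Let $S$ be a sufficiently large finite set of primes. Let $H_S$ be the common kernel of $\mathcal G$ in $\prod_{p\in S}\Q_p^\times$, and put $\mathcal H=H_S\cap\prod_{p\in S}\Z_p^\times$. Then $H_S$ is the product of $\mathcal H$ and the group of positive $S$-units. By duality, $\mathcal H$ projects onto each $V_p$.

Call a positive integer $m$ admissible if it is prime to $S$ and $\lambda(m)\ne0$. Admissible integers lie in $\mathcal H$. We claim that those prime to any given integer are dense in $\mathcal H$. Fix a modulus supported on $S$, and consider the residue classes which contain, for every $Q$, an admissible integer prime to $Q$. They form a subgroup, since $\lambda$ is multiplicative. A character $\eta$ trivial on this subgroup satisfies $\eta(m)\lambda(m)=\lambda(m)$ for all $m$ prime to some fixed integer. So $\eta\in\mathcal G$ by strong multiplicity one, and the claim follows.

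\emph{Rationality.} From now on assume that $B=B(g,\cdot)$ is multiplicative. Take an $S$-unit $\alpha$ with $B(\alpha)\ne0$, and coprime admissible integers $m,m'>1$ close to $1$ in $\mathcal H$. By \eqref{e:prod} we have $B(\gamma,\alpha r)=B(\gamma,\alpha)\lambda(r)$ for $r=m,m',mm'$. The relation $B(\alpha)B(\alpha mm')=B(\alpha m)B(\alpha m')$ now gives $\alpha\vartheta(m-1)(m'-1)\in\Z$. So $\vartheta\in\Q$.

\emph{Necessity.} Let $H_p\subset\Q_p^\times$ be the common kernel of all $\eta_p$, $\eta\in\mathcal G$. For a unit $\epsilon$ put $W_p^\epsilon=W_p1_{\epsilon H_p}\ne0$. By (L2), $g^{-1}W_p^\epsilon=\phi_p1_{\epsilon H_p}$. In particular $\Phi=\otimes_{p\in S}\phi_p$ does not vanish identically on $H_S$.

Multiplicativity and \eqref{e:prod} give $\Phi(\alpha m)=\Phi(\alpha)\mu(m)$ for positive $S$-units $\alpha$ and admissible $m$, where $\mu$ is multiplicative on coprime arguments. By density, $\mu$ extends to a character of $\mathcal H$, and $\Phi(uy)=\mu(u)\Phi(y)$ for $u\in\mathcal H$ and $y\in H_S$. Restricting to $\prod_p\epsilon_pH_p$ with $\epsilon\in\mathcal H$, we obtain an equality of pure tensors. It says that
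\begin{equation}\label{e:cp}
\kappa(u_p)W_p^{\epsilon_p}=c_p(u_p,\epsilon_p)W_p^{\epsilon_p},\qquad\prod_{p\in S}c_p(u_p,\epsilon_p)=\mu(u)\qquad(u,\epsilon\in\mathcal H)
\end{equation}
for certain scalars $c_p(u_p,\epsilon_p)$.

We claim that $c_p(u_p,\epsilon_p)/c_p(u_p,1)$ is a root of unity of $p$-power order. The product of these ratios over $p$ is $1$, so each of them must then be $1$. Since $W_p$ is supported on $UH_p$, the vector $\xi_p$ is the sum of the distinct $W_p^\epsilon$ with $\epsilon\in V_p$. It is therefore an eigenvector of every $\kappa(u)$, $u\in V_p$, as required.

The claim is trivial if $V_p\subset H_p$. Otherwise $\pi_p$ has a ramified self-twist.

Let $p$ be odd. Then $V_p=U$, and the $W_p^\epsilon$ are the vectors $W^\pm$. By \eqref{e:kappa} and (L4), $\delta\in\Z_p$. If $\delta\equiv0\pmod p$, then $\kappa(u)$ has trace $2$ modulo $p$. So $\kappa(u)^{p^i}\to1$, and its eigenvalues have $p$-power order. If $\delta\equiv1\pmod p$, the same holds for $u^{-1}\kappa(u)\ba(u^2)$, whose eigenvalues are $\omega(u)^{-1}c_p(u,\epsilon)$. In the remaining case the claim follows from Lemma \ref{l:cross} with $V'=U$.

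Let $p=2$. By (L2), an unramified twist does not change the $c_2(u,\epsilon)$. After such a twist the character $\theta$ of (L3) has $2$-power order, because the units of a ramified quadratic extension of $\Q_2$ form a pro-$2$ group. Let $L$ be the field generated by the roots of unity of $2$-power order; it contains $\sqrt2$. Then $\psi$, $\omega$ and $W_2$ take values in $L$, and the gamma factors of the twists $\pi_2\otimes\nu$ with $\nu(2)=1$ have coefficients in $L$. These gamma factors determine the action of $\bw$. So $SL(2,\Q_2)$ preserves the $L$-valued functions in the Kirillov model. By (L4), each $c_2(u,\epsilon)$ is a root of unity in $L$, and hence has $2$-power order.
\end{proof}

Put $F_z=\bl(z)\xi$. From $\bw\bl(z)=\bn(-z)\bw$, (L1) and (L2) we get
\begin{equation}\label{e:wF}
\bw F_z(y)=C\,\psi(-zy)\,\omega(y)\,\overline\xi(p^ny),
\end{equation}
with $C\ne0$ independent of $z$.

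\begin{lemma}\label{l:eigen}
Let $n\ge1$ and $j=n-v(z)$. Then $F_z$ is a $V$-eigenvector if and only if either $j\le k$, or $j\le2k$ and $\lambda(p)=0$. Its eigencharacter is then $u\mapsto\psi(zp^{-n}(u-1))$.
\end{lemma}

\begin{proof}
As $\bw\ba(u)=u\,\ba(u^{-1})\bw$, we may examine \eqref{e:wF} instead. The function $\psi(bu)$ is constant on $V$ exactly when $v(b)\ge-k$. It is a multiple of a character exactly when $b(u-1)(u'-1)\in\Z_p$ for all $u,u'\in V$, that is, when $v(b)\ge-2k$. If $\lambda(p)=0$, then $\xi=1_V$, and the lemma follows. If $\lambda(p)\ne0$, then $\xi$ is a nonzero constant on each $p^tV$ with $t\ge0$. Taking $t$ large shows that the only possible eigencharacter of \eqref{e:wF} is $\omega$. So the condition is that $\psi(-zy)$ be constant on $p^{-n}V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:SL2}]
We apply Proposition \ref{p:local}. Its condition is automatic for $p\nmid N$, so let $p\mid N$. Since $\bw$ preserves $V$-eigenvectors, we may replace $\gamma$ by $\gamma\bw$ if necessary and assume $p\nmid d$. Then $\gamma^{-1}=\bl(-c/d)\sm d{-b}0{1/d}$, so $\gamma^{-1}\xi\propto F_{-c/d}$. Now use Lemma \ref{l:eigen} with $j=n-v(cd)$.
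\end{proof}

\section{The stabilizer of the new vector}\label{s:stab}

Call $z\in\Q_p^\times$ \emph{good} if $\bn(x)F_z$ is a $V$-eigenvector for some $x\in\Q_p$. If $\gamma\infty=a/c$, then $\gamma^{-1}$ is an upper triangular matrix times $\bl(-c/a)$. We can approximate given elements of $\Q_p$, for $p\mid N$, by one rational number $\vartheta$ which is integral at all other primes. So by Proposition \ref{p:local},
\begin{center}
\emph{$f$ is multiplicative at $a/c$ if and only if $z=-c/a$ is good at every $p\mid N$.}
\end{center}
The rest of the paper is local. The only property of $V$ that we use is that the characters trivial on $p^\Z V$ are self-twists of $\pi$.

The matrix $\bl(z)$ is an upper triangular matrix times $\bl(-p^n/z)\sm01{-p^n}0$. By (L1) and (L2), $z$ is good for $\pi$ if and only if $-p^n/z$ is good for $\tilde\pi$. When $n>2s$ the conditions of Theorem \ref{t:main} are the same for $\pi$ and $\tilde\pi$. We may therefore assume that $v(z)=n-s$.

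By Lemma \ref{l:eigen}, $z$ is good if $s\le k$, or if $s\le2k$ and $\lambda(p)=0$. Suppose that $\lambda(p)\ne0$ and $s\ge1$, so that $e=n$. The identity
\begin{equation}\label{e:conj}
\bl(-z)\bn(b)\bl(z)=\begin{pmatrix}1+bz&b\\-bz^2&1-bz\end{pmatrix}
\end{equation}
shows that $\psi(by)=\omega(1-bz)$ for all $b\in\Z_p$ and all $y$ in the support of $F_z$. So this support lies in one coset of $U_s$. If $z$ is good, the support is stable under $V$, and hence $s\le k$.

\emph{From now on $\lambda(p)=0$, so that $\xi=1_V$. It remains to treat $s>2k$.}

For any $z\ne0$, write $\psi(-zp^{-n}u)=\sum_{\nu\in\Omega_z}g_\nu\nu(u)$ on $V$, with all $g_\nu\ne0$. Extend each character $\nu$ to $\Q_p^\times$ with $\nu(p)=1$. The local functional equation \cite[Theorem 2.18]{JL} turns \eqref{e:wF} into
\begin{equation}\label{e:F}
\sum_{t\in\Z}F_z(p^tu)X^t\ \propto\ X^n\sum_{\nu\in\Omega_z}\frac{g_\nu\,\nu(u)^{-1}}{\gamma(\sigma,\pi\otimes\nu,\psi)}\qquad(u\in V,\ X=p^{1/2-\sigma}).
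\end{equation}
Let $d(\nu)$ be the sum of $\fc(\pi\otimes\nu)$ and the degree of the $L$-factor of $\pi\otimes\nu$. The term belonging to $\nu$ begins with $X^{n-d(\nu)}$. It is a monomial if this $L$-factor is trivial, and has infinitely many terms otherwise.

Let $\cS\subset GL(2,\Q_p)$ be the stabilizer of the line $\C\xi$. It contains the center and $\ba(V)$. With $g^{-1}=\bn(x)\bl(z)$ in \eqref{e:kappa}, we have $\delta=-xz$ and
$$\bt(u)=\begin{pmatrix}u-(u-1)\delta&(u-1)x\\-(u-1)(1-\delta)z&1+(u-1)\delta\end{pmatrix}.$$
Thus \emph{$z$ is good if and only if $\bt(V)\subset\cS$ for some value of $\delta$.} The letters $a,b,c,d$ will now denote the entries of the matrix under discussion. For $\kappa(u)$, which is $\bt(u)$ with its first column divided by $u$, we have
\begin{equation}\label{e:entries}
bc=\frac{(u-1)^2}u\,\delta(1-\delta),\qquad\frac bc=\frac{u\,\delta}{(1-\delta)z^2},\qquad d-a=\frac{u^2-1}u\,\delta.
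\end{equation}

If $g\in SL(2,\Q_p)$ and $d$ is a unit, then $g=\diag(d^{-1},d)\,\bn(bd)\,\bl(c/d)$. Hence
\begin{equation}\label{e:S}
g\in\cS\iff F_{c/d}\propto\bn(-bd)\xi.
\end{equation}
For $j<n/2$, we say that a matrix has \emph{height} $j$ if $a$ and $d$ are units, $v(b)=-j$ and $v(c)=n-j$.

\begin{lemma}\label{l:stab}
Let $g,g'\in SL(2,\Q_p)$, with $d$ and $d'$ units.
\begin{enumerate}
\item Any two of the conditions $g\in\cS$, $\ v(b)\ge-k$, $\ v(c)\ge n-k$ imply the third.
\item Suppose that $g\in\cS$, $c\ne0$ and $c'/d'\in Vc/d$. Then $g'\in\cS$ if and only if $v(b'c'-bc)\ge v(c)-k$.
\item Suppose that $g\in\cS$ has height $j$, and that $\tau=\tr g-2$ satisfies $v(\tau)\ge2$, or $v(\tau)\ge1$ if $p\ge5$. Write $g^m=\sm{a_m}{bT_m}{cT_m}{d_m}$. Then $v(T_m)=v(m)$, the numbers $T_m/d_m$ are dense in $\Z_p$, and
$$j\le k+v\big((w-1)(w+d/a)\big)\qquad\text{for all }w\in V.$$
\end{enumerate}
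\end{lemma}

\begin{proof}
We have $\bn(x)\xi\propto\xi$ exactly when $v(x)\ge-k$. By \eqref{e:wF}, $F_z\propto\xi$ exactly when $v(z)\ge n-k$. Together with \eqref{e:S} this gives (1). It also gives (2), since $\ba(w)F_z=F_{z/w}$ and $\ba(w)\bn(x)\xi=\bn(wx)\xi$ for $w\in V$.

In (3) we have $g^m=T_mg-T_{m-1}$, where $T_m=\sum_i\binom{m+i}{2i+1}\tau^i$ for $m\geq0$ and $T_{-m}=-T_m$. So $T_m\equiv m\pmod p$ and $v(T_p)=1$. Powers of $g$ satisfy the same condition on the trace, whence $v(T_m)=v(m)$. The entries $a_m,d_m$ are integral with product $1+bcT_m^2$, so they are units. From $T_md_{m'}-T_{m'}d_m=T_{m-m'}$ we see that $m\mapsto dT_m/d_m$ is a $p$-adic isometry. It therefore has dense image in $\Z_p$. It sends $1$ to $1$ and $-1$ to $-d/a$. Choose $m$ whose image is very close to $w$. By (2),
$$j-k\le v(T_m^2-1)=v(T_{m-1}T_{m+1})=v(m-1)+v(m+1),$$
and this gives the stated inequality.
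\end{proof}

\begin{lemma}\label{l:weyl}
Suppose that $u=1-1/\delta$ lies in $V$. Then $\bt(u)\in\cS$ if and only if $n=2s$ and $\omega(y)\psi\big(-\frac{u+1}{uz}y\big)$ is constant on $V$. In that case $s\le2k+v(u+1)$, and $\omega$ is trivial on $V\cap U_{2k}$.
\end{lemma}

\begin{proof}
For this $u$ we have $\bt(u)=\bn\big(-\frac{u+1}{uz}\big)\diag(1/z,uz)\,\bw$. By \eqref{e:wF}, $\bt(u)\xi$ is proportional to the function in the statement, cut off to $z^2p^{-n}V$. This set is $V$ exactly when $n=2s$. If the function is constant on $V$, its additive factor is a multiple of a character. As in Lemma \ref{l:eigen}, this forces $v((u+1)/z)\ge-2k$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{l:delta}
Let $s>2k$, with $s\ge5$ if $V=V_\pm$, and suppose that $\bt(V)\subset\cS$.
\begin{enumerate}
\item If $n>2s$, then $v(\delta)=n-2s$.
\item If $n=2s$, then $v(\delta)=v(1-\delta)=-h$ with $0\le h\le2k$.
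\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:kappa} and (L4), $v(\delta)\ge-2k$. Suppose first that $k=0$ and that $\delta(1-\delta)$ is a unit. Then $n=2s$, by Lemma \ref{l:weyl} if $V=U$ and by Lemma \ref{l:cross} if $V=U^2$. So the lemma holds.

Otherwise put $r=n-s-v(\delta)$ and $r'=s-v(1-\delta)$. Then $m=\max(r,r')\ge s$, so there is $u\in V$ with $v(u-1)=m-k-1$. The entry $d=1+(u-1)\delta$ of $\kappa(u)$ is a unit. For $k=0$ this holds because $\delta\equiv0$ or $1\pmod p$. For $k\ge1$ it is clear if $v(\delta)\ge0$; if $v(\delta)<0$, then $m=r$ and $v((u-1)\delta)=n-s-k-1\ge1$. Further,
$$v(b)=m-r-k-1,\qquad v(c)=n+m-r'-k-1.$$
So $r=r'$ by Lemma \ref{l:stab}(1). If $v(\delta)>0$, this says that $v(\delta)=n-2s$. If $v(\delta)\le0$, then $v(1-\delta)\ge v(\delta)$, and it says that $n=2s$ and $v(1-\delta)=v(\delta)$.
\end{proof}

\section{The case $n>2s$}

The first two lemmas show that condition (ii) of Theorem \ref{t:main} is sufficient.

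\begin{lemma}\label{l:tame}
Let $p$ be odd, $V=\pm U_1$, $n\ge3$, $e\le n-2$ and $v(z)=n-1$. Then $F_z=\bn(x)\xi$ for some $x$ with $v(x)=-1$.
\end{lemma}

\begin{proof}
For $v(b)\ge-1$ and $v(z)\ge n-1$, the matrix
$$\bl(-z)\bn(-b)\bl(z)\bn(b)=\begin{pmatrix}1-bz&-b^2z\\bz^2&1+bz+b^2z^2\end{pmatrix}$$
fixes $W=1_U$. So $\bl(z)\bn(b)W=\bn(b)\bl(z)W$. Integrating against $\psi(\mp b)$ gives $\bl(z)1_{\pm U_1}=1_{\pm U_1}\cdot\bl(z)W$. Since $\bl(z)W$ is fixed by $\ba(U_1)$, the functions $1_{\pm U_1}$ are eigenvectors of $\bl(p^{n-1}\Z_p)$, and are fixed by $\bl(p^n\Z_p)$. Conjugation by $\ba(-1)$ shows that the two eigenvalues of $\bl(z)$ are inverse $p$-th roots of unity, say $\psi(\pm x)$. By \eqref{e:wF}, $x\notin\Z_p$ when $v(z)=n-1$.
\end{proof}

\begin{lemma}\label{l:induct}
Let $k\ge1$, $\ k<j<n/2$ and $v(z)=n-j$.
\begin{enumerate}
\item[(A)] If $j\le s_0$ and $e<n-j+k$, then $z$ is good. For $j>2k$ one may take $v(x)=-j$.
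\item[(B)] If $j\le s_0-k$ and $e<n-j$, then $F_z\propto\bn(x')\xi$ for some $x'$. For $j\le2k$ one may take $x'=zp^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. For $j\le2k$, part (A) is contained in Lemma \ref{l:eigen}.

\emph{Part (A) for $j$ implies (B) for $j$.} If $v(b)\ge-1$, the matrix \eqref{e:conj} multiplies $\xi$ by $\psi(b)$, because $v(bz^2)\ge n$ and $v(bz)\ge\max(e,1)$. So $F_z$ is supported on $U_1\cap p^\Z V=V$. For $j\le2k$, Lemma \ref{l:eigen} now gives $F_z\propto\bn(zp^{-n})\xi$.

If $j>2k$, then $p=2$, and either $j=2k+1$, or $j=4$ and $V=V_\pm$. In both cases $V\cap U_{j-1}=V\cap U_{2k}$. By (A), $\psi(xy)F_z(y)\propto\mu(y)\xi(y)$ for a character $\mu$ and some $x$ with $v(x)=-j$. An element of $V\cap U_{j-1}$ outside $U_j$ changes the sign of $\psi(xy)$, and by \eqref{e:F} also that of $F_z$. So $\mu$ is trivial on $V\cap U_{2k}$. Every such character has the form $\psi(b(u-1))$, and (B) follows.

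\emph{Part (B) below $j$ implies (A) for $j>2k$.} Choose $u_0\in V$ with $v(u_0-1)=k$, taking $u_0=-1$ if $V$ is $U$ or $V_+$. By (B) and Lemma \ref{l:stab}(1), $\cS$ contains a matrix $g_0=\bn(x_0)\bl(z_0)$ of height $j-k$. Lemma \ref{l:stab}(3) applies to it, since $v(x_0z_0)=n-2j+2k\ge3$. For each $m$ prime to $p$, Hensel's lemma gives a solution of
$$\frac{(u_0-1)^2}{u_0}\,\delta(1-\delta)=x_0z_0T_m^2,\qquad v(\delta)=n-2j.$$
For this $\delta$ we have $v(x)=-j$, and $\kappa(u_0)$ and $g_0^m$ have the same height and the same product $bc$. The class of $\delta$ modulo $8$ (modulo $3$ if $p=3$) does not depend on $m$. Hence neither does the coset $Vc/d$ attached to $\kappa(u_0)$. By the density statement in Lemma \ref{l:stab}(3), we can choose $m$ so that $g_0^m$ gives the same coset. Then $\kappa(u_0)\in\cS$ by Lemma \ref{l:stab}(2).

The element $u_0$ generates $V$ topologically, unless $V$ is $U$ or $V_+$. In those cases we need the further generator $u_1=5$ or $u_1=9$ respectively, and $\kappa(u_1)$ has height at most $2$. When $p=2$ and $k=1$, part (B) for $j=2$, together with \eqref{e:S} and Lemma \ref{l:stab}(1), puts every element of $SL(2,\Q_2)$ of height at most $2$ in $\cS$. So $\bt(V)\subset\cS$.
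\end{proof}

\begin{proposition}
Let $n>2s$ and $s>2k$. Then $z$ is good if and only if condition {\rm(ii)} or {\rm(iii)} of Theorem \ref{t:main} holds.
\end{proposition}

\begin{proof}
Suppose that $\bt(V)\subset\cS$. If $V\ne U$, then $e<n-s+k$ by \eqref{e:half}. In particular (ii) holds if $V=V_\pm$ and $s\le4$. So we may assume that Lemma \ref{l:delta} applies. Then $v(\delta)=n-2s$, and $\kappa(u)$ has height $s-v(u-1)$. Put $g=\kappa(u_0)$ with $v(u_0-1)=k$. It has height $j=s-k$.

\emph{The bound on $e$ when $V=U$.} By \eqref{e:S}, $F_{c/d}$ is supported on $U$. The set $\Omega_{c/d}$ contains every $\nu$ with $\fc(\nu)=j$. By \eqref{e:F}, each such twist $\pi\otimes\nu$ has trivial $L$-factor and conductor exponent $n$. Suppose $e\ge n-j$. Then $\pi=\chi_1\boxplus\chi_2$ with $\fc(\chi_1)=e>j\ge\fc(\chi_2)$. If $\fc(\chi_2)=j$, one of these twists has a nontrivial $L$-factor. If $\fc(\chi_2)<j$, they have conductor exponent $e+j>n$. Hence $e<n-j$.

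\emph{The bound on $s$.} Leave aside for now the case $p=3$, $V=U$, $n=2s+1$. Then Lemma \ref{l:stab}(3) applies to $g$. By \eqref{e:entries}, $d/a\equiv1$ modulo $p$, and modulo $16$ if $p=2$. We choose $w\in V$ as follows.
\begin{itemize}
\item For odd $p$, take $w\not\equiv\pm1\pmod p$ if possible, and otherwise $w=1+p$.
\item For $p=2$, take $w=1+2^k$ if $V$ is $U_2$, $U_3$ or $V_-$.
\end{itemize}
In each case the lemma gives $s\le s_0$.

For $p=2$ and $V=U$ or $V_+$, put $i=1$ or $2$ respectively, and suppose that $s>s_0=i+3$. For odd $m$, the elements $\kappa(-1)^{2^im}$ and $\kappa(1+2^{i+1})$ both have height $s-i-1\ge3$. For suitable $m$, Lemma \ref{l:stab}(2) applies to them, so the ratio of their products $bc$ is $1$ modulo $4$. But these products are
$$-4\delta(1-\delta)T_{2^im}^2\qquad\text{and}\qquad\frac{4^{i+1}\delta(1-\delta)}{1+2^{i+1}},$$
and their ratio is $-1$ modulo $4$. So $s\le s_0$, and (ii) holds.

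\emph{The case $p=3$, $V=U$, $n=2s+1$.} If $s=1$, then (ii) holds. Otherwise Lemma \ref{l:stab}(3), applied to $\kappa(4)$ with $w=4$, gives $(n,s)=(5,2)$. Apply Lemma \ref{l:stab}(2) to $\kappa(-1)$ and its square. With $\tau=-4\delta$, it shows that $9$ divides $T_2^2-1=(1+\tau)(3+\tau)$. So $\delta\in3U_1$.

Since $e\le2$ and $n$ is odd, $\pi$ is supercuspidal and has a ramified self-twist $\eta$. Let $y_0$ be the one of $\pm3^{-5}$ which lies in $\ker\eta$. By (L1) and (L2), $\bw1_{\pm U_1}$ is supported on $\pm y_0U_1$. Hence $F_{z'}=\bn(-z'y_0)\xi$ whenever $v(z')=4$. Now \eqref{e:S} for $\kappa(4)$ says that $b/c\in y_0U_1$, while $b/c\in3^{-5}U_1$ by \eqref{e:entries}. So $\eta(3)=1$, which means that $\eta$ is the local component of $\chi_{-3}$. This is (iii).

It remains to show that (iii) is sufficient. Take $\delta=3/4$. Then $\kappa=\kappa(-1)$ has height $2$ and trace $-1$, so $\kappa^3=1$. Also $b/c=-3/z^2\in-3^{-5}U_1$. By \eqref{e:half}, we may apply Lemma \ref{l:induct}(B) and \eqref{e:S} with $U_1$ in place of $V$. They show that $\kappa1_{U_1}=\zeta1_{U_1}$ for some $\zeta$, necessarily with $\zeta^3=1$. Since $\ba(-1)\kappa\ba(-1)=\kappa^{-1}$, we also have $\kappa1_{-U_1}=\zeta^{-1}1_{-U_1}$. Hence $\kappa\xi=\bn(b_0)\xi$ for some $b_0\in\frac13\Z$, and $c/d$ is good. Goodness is preserved under multiplication by $V=U$, so $z$ is good.
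\end{proof}

\section{The case $n=2s$}\label{s:mid}

Throughout this section $n=2s$, $v(z)=s$ and $s>2k$. When $z$ is good, $h$ denotes the integer of Lemma \ref{l:delta}. If $v(u-1)>h$, then $\kappa(u)$ has height $s+h-v(u-1)$.

\begin{lemma}\label{l:Uk}
If $p^k\ge3$ and $z$ is good, then $p=2$ and $s=2k+1$.
\end{lemma}

\begin{proof}
Here $V=U_k$, and $e\le s$ by \eqref{e:half}. Suppose that $h<k$. Take $u\in V$ with $v(u-1)=s-k-1$, so that $\kappa(u)$ has height $k+h+1\le2k$. Lemma \ref{l:induct}(B) and \eqref{e:S} give $-p^{-n}c/b\in U_{h+1}$. By \eqref{e:entries} this number is the product of $1-1/\delta$ and $z^2p^{-n}/u\in U_k$. This is impossible, because $v(1/\delta)=h$. So $h\ge k$ and $1-1/\delta\in V$. Lemma \ref{l:weyl} now gives $s\le2k+v(2)$.
\end{proof}

For $p\le3$ and a matrix $g$ of height $j$, define its \emph{class} $\cl(g)=\pm1$ to be the residue of the unit $p^{2j-n}bc/ad$, modulo $3$ if $p=3$ and modulo $4$ if $p=2$.

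\begin{proposition}
Let $p$ be odd. Then $z$ is good if and only if one of {\rm(iv)(a), (b), (c)} holds.
\end{proposition}

\begin{proof}
Suppose that $z$ is good. By Lemma \ref{l:Uk}, $k=0$, and so $h=0$. If $V=U^2$, Lemma \ref{l:cross} gives $p=5$, $n=2$ and $\omega(-1)=1$. In (L3), $\theta|_U$ is then a nontrivial even character modulo $5$. So it equals $\eta|_U$, and $e=0$. This is case (a).

If $V=U$, Lemma \ref{l:weyl} gives $e=0$ and $\delta\equiv\frac12\pmod{p^s}$. For $p\ge5$, apply Lemma \ref{l:stab}(2) to $\kappa(2)$ and $\kappa(-2)$. Their products $bc$ differ by $5\delta(1-\delta)$, so $p^s=5$. For $p=3$, Lemma \ref{l:stab}(3) applied to $\kappa(4)$ with $w=4$ gives $s\le2$.

Conversely, let $e=0$ and $\delta=\frac12$. Then $\bt(-1)\in\cS$ by Lemma \ref{l:weyl}, and $\bt(U_s)\subset\cS$ by Lemma \ref{l:stab}(1). So (a) is sufficient. Two cases remain, both with $V=U$ and $e=0$.

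\emph{The case $p^s=5$.} The vectors fixed by $1+5M_2(\Z_5)$ form a representation of $PGL(2,\F_5)=S_5$. In it, $\ba(z)\xi$ spans the space of vectors fixed by the diagonal torus. After conjugation by $\ba(z)$, the tori $\ba(U)$ and $\bt(U)$ have fixed points $\{0,\infty\}$ and $\{\pm1\}$ modulo $5$. They generate an octahedral group $S_4$. Our vector is fixed by a $4$-cycle, so it is an eigenvector of $S_4$ only if it is fixed by $S_4$. Thus $z$ is good exactly when there is a nonzero $S_4$-fixed vector. Since $\pi$ is ramified, this means that the standard four-dimensional representation of $S_5$ occurs. That representation has trace $-1$ on elements of order $6$. It is therefore the cuspidal representation attached to the characters of $\F_{25}^\times$ of order $6$. This is (b).

\emph{The case $p^s=9$.} By Lemma \ref{l:tame} and \eqref{e:S}, there is a sign $\varsigma$ such that an element of $SL(2,\Q_3)$ of height $1$ lies in $\cS$ exactly when its class is $\varsigma$, and it then fixes $\xi$. The class of $\kappa(4)$ is $1$ whenever $\delta\equiv\frac12\pmod 3$. So $z$ is good if and only if $\varsigma=1$.

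The matrix \eqref{e:conj} with $b=\frac13$ has height $1$ and class $-1$. So $\varsigma=-1$ if and only if $F_z$ is supported on $3\Z_3$. By \eqref{e:F}, this means that $d(\nu)\le3$ for all $\nu$ with $\fc(\nu)=2$. If $\pi$ is supercuspidal, then $d(\nu)\ge2\fc(\omega\nu^2)=4$ by (L3). If not, then $\pi=\chi_1\boxplus\chi_2$, where $\chi_1$ and $\chi_2$ have conductor $9$ and are inverse to one another on $U$. Exactly one of the $\nu\chi_i$ then has conductor $9$, and $d(\nu)=3$. This gives (c).
\end{proof}

\begin{proposition}\label{p:two}
Let $p=2$, and suppose that $s=2k+1$, or that $s=4$ and $V=V_\pm$. Then $\Omega_z$ has two elements, and $z$ is good if and only if {\rm(R)} holds.
\end{proposition}

\begin{proof}
Put $b=-z2^{-n}$ and $V^\circ=V\cap U_{k+1}$, a subgroup of index $2$ in $V$. We have $b(u-1)(u'-1)\in\Z_2$ for $u\in V$ and $u'\in V^\circ$. So $\psi(bu)$ is an eigenfunction of $V^\circ$, though not of $V$. Therefore $\psi(bu)=g_1\nu_1(u)+g_2\nu_2(u)$, where $\nu_1/\nu_2$ has kernel $V^\circ$ in $V$. Since $|g_1\pm g_2|=1$, the ratio $g_1/g_2$ is purely imaginary.

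Suppose that both $\pi\otimes\nu_i$ have nontrivial $L$-factors. Then each is a principal series induced from an unramified character and a character of the same conductor as $\nu_1/\nu_2$. So (R) fails. By \eqref{e:F}, each of $\nu_1^{-1},\nu_2^{-1}$ occurs in $F_z$ on sets $2^tV$ with $t$ arbitrarily large, where $\psi(xy)=1$. So $z$ is not good.

Suppose that exactly one of them, say $\pi\otimes\nu_2$, has a nontrivial $L$-factor. If it is special, then $d(\nu_2)=2$ and $d(\nu_1)\ge4$. Otherwise it is $\chi_1\boxplus\chi_2$ with $\chi_1$ unramified, and $d(\nu_2)=1+\max(1,\fc(\chi_2))$. The two characters inducing $\pi\otimes\nu_1$ have conductor exponents at least $2$, and quotient $\chi_2/\chi_1$. So $d(\nu_1)\ge2+\max(2,\fc(\chi_2))$. Either way $d(\nu_1)>d(\nu_2)$, and the conductors differ.

Consequently, whenever the conductors differ, one character occurs in $F_z$ only on a single set $2^tV$, and the other occurs only on sets $2^{t'}V$ with $t'>t$. The function $\psi(2^{-t-k-1}y)$ is proportional to $\nu_1/\nu_2$ on the first set, and is constant on each of the others. Multiplying by it shows that $z$ is good.

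There remains the case of trivial $L$-factors and equal conductors. Then $F_z$ is supported on one set $2^tV$, and
$$F_z(2^tu)\propto g_1\nu_1(u)^{-1}+\rho\,g_2\nu_2(u)^{-1},$$
where $\rho$ is the ratio of the two root numbers, so $|\rho|=1$. If $z$ is good, then $|F_z|$ is constant on $2^tV$, which forces $\rho=\pm1$. Conversely, if $\rho=\pm1$, then $F_z(2^tu)\propto\psi(bu_1/u)$ for some $u_1\in V$. Since $\psi(-bu_1u)\psi(bu_1/u)=\nu_1(u)^{-2}$, it follows that $z$ is good.
\end{proof}

By Lemma \ref{l:Uk} and Proposition \ref{p:two}, we are left with $p=2$ and either $V=V_\pm$, $s\ge5$, or $V=U$, $s\ge4$. As $\delta$ and $1-\delta$ cannot both be $2$-adic units, $h$ is $1$ or $2$.

\begin{proposition}
If $V=V_\pm$ and $s\ge5$, then $z$ is not good.
\end{proposition}

\begin{proof}
In (L3) we have $\fc(\theta)=2s-3$. The quadratic field has residue field $\F_2$, so $\theta(w)=-1$ for $w=1+2^{s-2}$. As $w\in U_3$, also $\omega(w)=-1$. Suppose that $\bt(V)\subset\cS$, and let $g=\bt(u)$, where $u\in V$ and $u\equiv3\pmod4$.

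If $h=1$, then $v(b)=-s$ and $v(c)=s$. The entries $a$ and $d$ are even, with $a+d=u+1\equiv0\pmod4$. The matrix
$$g\ba(w)g^{-1}=1+\frac{w-1}{u}\begin{pmatrix}ad&-ab\\cd&-bc\end{pmatrix}$$
fixes $\xi$. Its diagonal entries are $1$ and $w$ modulo $2^s$. Its other entries have valuations $v(a)-2$ and $n+v(d)-2$. Both $\bn(\frac12)$ and $\bl(2^{n-1})$ multiply $\xi$ by $-1$, and $v(a)=1$ if and only if $v(d)=1$. So the matrix multiplies $\xi$ by $\omega(w)=-1$, a contradiction.

If $h=2$, then $v(d)=-1$, and $z'=c/d$ has valuation $s$. From $g=\sm{u/d}b0d\bl(z')$ we see that $F_{z'}$ is supported on $4U$. By \eqref{e:F} and (L3), $\fc(\theta\cdot\nu\circ\mathrm{Norm})=2s-5$ for all $\nu\in\Omega_{z'}$. On the two cosets of $U_3$ in $V$, the function $\psi(-z'2^{-n}y)$ transforms under $U_{s-2}$ by two different characters, which agree on $U_{s-1}$. So $\Omega_{z'}$ contains $\nu,\nu'$ with $\fc(\nu/\nu')=s-1$. The conductor formula for an induced character gives $\fc((\nu/\nu')\circ\mathrm{Norm})=2(s-1)-3=2s-5$. But when the residue field is $\F_2$, the quotient of two ramified characters of equal conductor has smaller conductor. This is again a contradiction.
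\end{proof}

\begin{proposition}
Let $p=2$, $V=U$ and $s\ge4$. Then $z$ is good if and only if {\rm(iv)(d)} holds.
\end{proposition}

\begin{proof}
If $z$ is good, Lemma \ref{l:weyl} gives $e\le2$. It also gives $h=1$, since $h=2$ would force $s\le3$. So assume $e\le2$ and $v(\delta)=-1$.

We consider matrices $g$ of height $j$ with $n-2j\ge2$. Such a matrix equals $\diag(\Delta/d,d)\,\bn(bd/\Delta)\,\bl(c/d)$, where $\Delta=\det g\equiv ad\pmod4$. Recall that $\ba(U)$ fixes $\xi$, that $\bn(\frac12)\xi=-\xi$, and that $\bn(\frac14)\xi\propto\chi_{-4}\xi$. Lemma \ref{l:induct}(B) for $j=2,3$ therefore yields two facts.
\begin{itemize}
\item There is a constant $\varsigma$ such that $g\xi=\varsigma\cl(g)\,\omega(d)\,\xi$ for all $g$ of height $2$.
\item The matrices of height $3$ in one class lie in $\cS$. Those in the other class send $\xi$ to a multiple of $\chi_{-4}\xi$.
\end{itemize}

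Let $g\in\cS$ have height $j\ge3$. Multiplying by a diagonal matrix, we may assume $a=d=1$. Then $(\ba(-1)g)^2$ is the scalar $1-bc\in U_2$, so $g^2\xi=\xi$. The matrix $g^{2^{j-2}}$ has height $2$, diagonal entries in $U_2$, and the same class as $g$. Hence $\cl(g)=\varsigma$. In particular $\varsigma=\pm1$, and it is the class of height $3$ which lies in $\cS$.

If $j=4$, then
$$g\ba(5)g^{-1}=\frac1{1-bc}\begin{pmatrix}5-bc&-4b\\4c&1-5bc\end{pmatrix}$$
has height $2$ and class $-\varsigma$, so it sends $\xi$ to $-\xi$. But it must fix $\xi$. So $j=4$ is impossible. If $s\ge5$, then $\kappa(1+2^{s-3})$ has height $4$, and therefore $z$ is not good.

Let $s=4$. Then $\kappa(5)$ has height $3$ and $bc=\frac45\big(1-(1-2\delta)^2\big)$, so its class is $1$. Thus $\bt(5)\in\cS$ if and only if $\varsigma=1$. Suppose that $\varsigma=1$; we choose $\delta$ so that $\bt(-1)\in\cS$ as well. If $e=0$, take $\delta=\frac12$ and use Lemma \ref{l:weyl}. If $e=2$, take $\delta=\frac32$, and put $A=\sm0{1/z}{-z}0$. By \eqref{e:wF}, $A\xi\propto\chi_{-4}\xi$. The matrix
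$$A\,\bt(-1)=\begin{pmatrix}-1&-2/z\\-2z&-3\end{pmatrix}$$
has height $3$ and class $-1$, so it too sends $\xi$ to a multiple of $\chi_{-4}\xi$. Hence $\bt(-1)\in\cS$. We conclude that $z$ is good if and only if $\varsigma=1$.

Finally, the matrix \eqref{e:conj} with $b=\frac14$ has height $2$, class $-1$ and diagonal entries in $U_2$. So $\psi(y/4)=-\varsigma$ on the support of $F_z$. This support therefore lies in $2U$ if $\varsigma=1$, and in $4\Z_2$ if $\varsigma=-1$. The set $\Omega_z$ consists of the characters of conductor $16$. By \eqref{e:F}, the corresponding twists of $\pi$ have conductor $2^7$ in the first case, and at most $2^6$ in the second.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\end{document}
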